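\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{criterion}[subsection]{Criterion}
\newtheorem*{restatemain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateclosing}{Proposition~\ref{Prop:Closing}}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bdy}{\partial}
\newcommand{\from}{\colon}
\newcommand{\MCG}{\operatorname{MCG}}
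\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\interior}{\operatorname{int}}

\title{Goeritz groups at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $S$ is a Heegaard surface in a three-manifold. Johnson [2010]
shows that the Goeritz group of $S$ is finite when the Hempel distance
is at least four. At distance two the group can be infinite. We settle
the remaining case: at distance three the group is finite.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting $M = V \cup_S W$ determines two subsets of the
curve complex of $S$: the sets $\calD(V)$ and $\calD(W)$ of curves
bounding disks in $V$ and in $W$. The \emph{distance} of the
splitting, due to Hempel~\cite{Hempel01}, is the distance between
these sets. The \emph{Goeritz group} $\calG(V, W)$ consists of the
mapping classes of $S$ that extend over both $V$ and $W$.

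Minsky asks when the Goeritz group is
finite~\cite[Section~5]{Gordon07}. Here is what is known for closed
manifolds. Namazi~\cite{Namazi07} proves finiteness when the distance
is large compared to the genus. Johnson~\cite{Johnson10} proves
finiteness when the distance is at least four. In the other direction,
the group is infinite when the distance is at most
one~\cite{JohnsonRubinstein13, Namazi07}. Open books and twisted books
give infinite examples at distance two; see~\cite{IguchiKoda20}. The
case of distance three is recorded as open in~\cite{IguchiKoda20,
Sekino22}. Zou and Qiu~\cite{ZouQiu20} and Koda and
Takao~\cite{KodaTakao24} obtain finiteness below distance four under
additional hypotheses on the splitting.

We close the gap, and we allow $M$ to have boundary.

\begin{restatemain}
Suppose $M = V \cup_S W$ is a Heegaard splitting of distance at least
three. Then the natural map $\calG(V, W) \to \MCG(M)$ is injective. In
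particular, $\calG(V, W)$ is finite.
\end{restatemain}

By the examples above the bound is sharp. We give two applications. If
$M$ is closed, and the distance is at least three, then the space of
surfaces isotopic to $S$ is contractible (Corollary~\ref{Cor:Space}).
Also, if two disk sets both accumulate on the attracting lamination of
a pseudo-Anosov map, then they come within distance two of each other
(Corollary~\ref{Cor:Limit}).

The proof of Theorem~\ref{Thm:Main} runs as follows. Suppose an
isotopy of $M$ moves the splitting and then returns it to itself. We
sweep out $M$ by copies of $S$, and let the isotopy carry a second
copy of this sweep-out. A \emph{position} consists of a time, a level
of the fixed sweep-out, and a level of the moving one. So the
positions form a cube. Call a position \emph{parallel} if, after
discarding disks, the two levels cobound a product that respects their
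markings. At time zero the parallel positions form a triangle. There
are three ways to stop being parallel: a curve $a \in \calD(V)$
appears on the fixed level, a curve $b \in \calD(W)$ appears on the
moving level, or a single curve $c$ appears on both
(Proposition~\ref{Prop:Frontier}). A degree argument shows that
parallel positions survive to the end of the isotopy, unless all three
events occur at one point of the cube. If they survive, the isotopy
induces the trivial mapping class on $S$. If the three events coincide
then Proposition~\ref{Prop:Closing} shows that $c$ meets each of $a$
and $b$ at most once. This forces the distance to be at most two.

To state Proposition~\ref{Prop:Closing} we need two definitions. A
subsurface of $S$ is \emph{inessential} if it lies in a disjoint union
of disks. It is \emph{annular} if it is not inessential, but lies in a
disjoint union of disks and one essential annulus. Its \emph{core} is
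then the core curve of that annulus.

\begin{restateclosing}
Suppose $X_0, X_1, X_2 \subset S$ are subsurfaces that agree outside
the interiors of at most three disjoint disks. Suppose they meet the
boundary of each disk transversely, in at most two components. If
$X_0$ is inessential, and if $X_1$ and $X_2$ are annular with cores
$c_1$ and $c_2$, then $i(c_1, c_2) \leq 1$.
\end{restateclosing}

Part of the strategy resembles that of Gadre and Schleimer~\cite{GadreSchleimer14}.
They control the frontier of the set of curves carried by a train
track. To do so they start with a large subtrack, close up an arc by a
local construction to get a curve meeting a given one at most once,
and recognize the new curve using local criteria. We do something similar along
the frontier of the set of parallel positions. Large subsurfaces
correspond to large tracks, and the arcs come from saddles. None of their
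statements are needed.

Other ingredients have a history. Comparing two sweep-outs,
and labeling the resulting parameter space, is due to Rubinstein and
Scharlemann~\cite{RubinsteinScharlemann96}. Following the comparison
through an isotopy, while ignoring disks, is the method of
Johnson~\cite{Johnson10}. He follows one level lying between two
others. We follow only a pair of levels, and use the degree to keep
hold of it.

\section{Background}

All maps and isotopies are smooth unless we say otherwise. The surface
$S$ is closed, connected, oriented, and of genus at least two.

\subsection{Curves and subsurfaces}

A \emph{curve} is an essential simple closed curve in $S$, usually
taken up to isotopy. We write $i(a, b)$ for geometric intersection
number. The curve complex has a vertex for each curve and an edge for
each pair of distinct disjoint curves. Its edge metric is $d_S$.

Subsurfaces are compact, but may be empty or disconnected. A
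subsurface $K \subset S$ is \emph{large} if it is obtained from $S$ by
deleting the interiors of finitely many (perhaps zero) disjoint disks.
So $K$ is connected and $\pi_1(K) \to \pi_1(S)$ is onto.

A subsurface $X$ is inessential if and only if all of its loops are
null-homotopic in $S$. In this case the maximal disks bounded by
components of $\bdy X$ are disjoint and contain $X$. We write $X^*$
for the large subsurface complementary to these disks. If instead $X$
is annular then some component of $\bdy X$ is isotopic to its core.

\begin{lemma}
\label{Lem:Band}
Suppose $X$ is inessential and $X'$ is obtained from $X$ by attaching
a band along an arc $\alpha$. Suppose $X'$ is not inessential. Then
$\alpha$ lies in $X^*$ and has both endpoints on one component
$\gamma$ of $\bdy X^*$. Furthermore $X'$ is annular, and its core is
the union of $\alpha$ with either arc of $\gamma - \bdy \alpha$.
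\end{lemma}

\begin{proof}
If $\alpha$ lies in one of the maximal disks, or connects two of them,
then $X'$ again lies in a disjoint union of disks. So the band
connects one maximal disk to itself. Their union is an annulus, which
must be essential.
\end{proof}

\subsection{Heegaard splittings}

A \emph{compression body} $V$ is obtained from $S \times [0, 1]$ by
attaching two-handles along disjoint curves in $S \times \{0\}$ and
capping off any resulting spheres. We require at least one two-handle.
The \emph{inner boundary} is $\bdy_- V = \bdy V - (S \times \{1\})$.
The group $\pi_1(V)$ is a non-trivial quotient of $\pi_1(S)$. Each
component of $\bdy_- V$ carries a proper free factor of $\pi_1(V)$. By
Dehn's lemma a curve lies in $\calD(V)$ if and only if it is
null-homotopic in $V$.

A \emph{Heegaard splitting} $M = V \cup_S W$ is a union of two
compression bodies along $S$. Its distance is $d_S(\calD(V),
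\calD(W))$. The Goeritz group $\calG(V, W)$ is the group of
orientation-preserving diffeomorphisms of $M$ preserving $V$ and $W$,
up to isotopy through such maps. A diffeomorphism of a compression
body that is the identity on $S$ is isotopic to the identity, relative
to $S$. So $\calG(V, W)$ embeds in $\MCG(S)$, as in the introduction.
Forgetting the splitting gives the map to $\MCG(M)$.

The following is well known.

\begin{theorem}
\label{Thm:Finite}
Suppose $M$ has a Heegaard splitting of distance at least three. Then
$\MCG(M)$ is finite. If $M$ is closed then $M$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose $M$ is closed. Then $M$ is irreducible, atoroidal, and not
Seifert fibered~\cite{Hempel01}. By Perelman's geometrization theorem
$M$ is hyperbolic. Thus $\MCG(M)$ is a group of
isometries~\cite{GabaiEtAl03}, and is finite. Suppose $M$ has
boundary. Then $M$ contains no essential sphere or
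disk~\cite{CassonGordon87}, and no essential torus or
annulus~\cite{Hartshorn02, Scharlemann06}. So $\MCG(M)$ is finite by a
theorem of Johannson~\cite{Johannson79}.
\end{proof}

\subsection{Sweep-outs and positions}

A \emph{spine} $\Gamma_V$ of $V$ is the union of $\bdy_- V$ and a
finite graph, with smooth edges, having $V$ as a regular neighborhood.
Fix spines $\Gamma_V$ and $\Gamma_W$. Fix also a \emph{sweep-out}: a
continuous family of maps $\sigma_s \from S \to M$, for $s \in [0,
1]$, so that
\begin{itemize}
\item
$\sigma_0(S) = \Gamma_V$ and $\sigma_1(S) = \Gamma_W$,
\item
$\sigma_{1/2}$ is the inclusion, and
\item
$(x, s) \mapsto \sigma_s(x)$ is a diffeomorphism from $S \times (0,
1)$ to $M - (\Gamma_V \cup \Gamma_W)$.
\end{itemize}
Let $f \from M \to [0, 1]$ be the resulting continuous height
function. Set $S_s = f^{-1}(s)$, $V_s = f^{-1}[0, s]$, and $W_s =
f^{-1}[s, 1]$. Suppose $0 < s < 1$. Then a curve $a$ lies in
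$\calD(V)$ exactly when $\sigma_s(a)$ is null-homotopic in $M -
\Gamma_W$. The same holds with $V$ and $W$ exchanged.

Now suppose $\phi_r$, for $r \in [0, 1]$, is an isotopy of $M$
starting at the identity. For $p = (r, s, t) \in [0, 1]^3$ we write
\begin{align*}
S_p &= S_s, & V_p &= V_s, & W_p &= W_s, & \sigma_p &= \sigma_s, \\
S'_p &= \phi_r(S_t), & V'_p &= \phi_r(V_t), & W'_p &= \phi_r(W_t),
  & \sigma'_p &= \phi_r \circ \sigma_t.
\end{align*}
We call $p$ a \emph{position} if $0 < s, t < 1$. For a position $p$
define two subsets of $S$:
\[
X_p = (\sigma_p)^{-1}(W'_p)
\qquad \text{and} \qquad
Y_p = (\sigma'_p)^{-1}(V_p).
\]
Thus $X_p$ is the part of the fixed level lying above the moving one,
while $Y_p$ is the part of the moving level lying below the fixed one.
Decreasing $t$ enlarges $X_p$. Increasing $s$ enlarges $Y_p$.

A position is \emph{transverse} if $S_p$ is transverse to $S'_p$. In
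this case $X_p$ and $Y_p$ are subsurfaces, the boundary of each is a
copy of $S_p \cap S'_p$, and their isotopy classes are locally
constant in $p$.

\begin{remark}
\label{Rem:Symmetry}
We may exchange $V$ with $W$, reverse the sweep-out, replace $\phi_r$
by $\phi_r^{-1}$, and replace $(s, t)$ by $(1 - t, 1 - s)$. This
exchanges $X_p$ with $Y_p$. All of our definitions respect this
symmetry.
\end{remark}

Near a point of tangency $S_p$ and $S'_p$ are graphs over their common
tangent plane. The tangency has \emph{order} $k$ if, in suitable
coordinates on the plane, the difference of the two functions is $\pm
u^2 \pm v^{k+1}$. So tangencies of order one are centers and saddles.

\begin{lemma}
\label{Lem:Generic}
After an arbitrarily small perturbation of the isotopy, fixing
$\phi_0$ and $\phi_1$, the following hold for $0 < r < 1$.
\begin{enumerate}
\item
\label{Itm:Three}
At every position the orders of the tangencies are defined and sum to
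at most three.
\item
\label{Itm:Thin}
The positions where this sum is at least two form a closed subset of
$(0, 1)^3$, of Hausdorff dimension at most one.
\item
\label{Itm:Spine}
If $s$ or $t$ lies in $\{0, 1\}$ then $S_p \cap S'_p$ has no
accumulation point in the interior of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the multijet transversality
theorem~\cite[Chapter~II]{GolubitskyGuillemin73} to the map $(r, x)
\mapsto \phi_r(x)$ on $(0, 1) \times \interior(M)$. A perturbation
that is sufficiently small in the Whitney topology extends to an
isotopy of $M$ with the same ends.

Tangencies are critical points of the functions $f \circ \phi_r \circ
\sigma_t$ with value in $(0, 1)$, and $f$ is a submersion over $(0,
1)$. A tuple $(r, t, x_1, \ldots, x_m)$, with the $x_j \in S$
distinct, has $2m + 2$ parameters. A critical point of order $k_j$ at
$x_j$ imposes $k_j + 1$ conditions. Equality of the critical values
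imposes $m - 1$ more. So generically the solutions form a manifold of
dimension $3 - \sum k_j$. A critical point not of order one, two, or
three imposes at least five conditions on $(r, t, x_1)$, so does not
occur. This gives \eqref{Itm:Three} and the dimension bound in
\eqref{Itm:Thin}. Since $S$ is compact, having total order at most one
is an open condition.

For \eqref{Itm:Spine}, extend all edges slightly past their interior
endpoints. Fix an edge $e$ of a spine. The pairs $(r, x)$ with $x \in
e$ have two parameters. So generically the first three derivatives of
$f \circ \phi_r$, along $e$, do not vanish simultaneously at any point
where the value lies in $(0, 1)$. The same holds for $f \circ
\phi_r^{-1}$. Thus edges of either sweep-out meet level surfaces of
the other in isolated points. Finally, for any edge $e'$ of a spine,
the pairs $(r, x)$ with $\phi_r(x) \in e' \cap \interior(M)$ are
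generically isolated.
\end{proof}

We call such an isotopy \emph{generic}.

\subsection{Parallel positions}

Suppose $K, L \subset S$ are large. The complement of
$\sigma_{1/4}(K) \cup \sigma_{3/4}(L)$ in $M$ is, up to collars,
obtained from the three pieces
\[
V_{1/4}, \qquad f^{-1}[1/4, 3/4], \qquad W_{3/4}
\]
by attaching one-handles. So it is irreducible. Also, the fundamental
group of each piece is a free factor of the fundamental group of the
component containing it. Thus loops of one piece that are freely
homotopic in the complement are freely homotopic in that piece. The
same remarks apply to the complement of $\sigma_{3/4}(L)$ alone, with
pieces $V_{3/4}$ and $W_{3/4}$.

Suppose $p$ is a position where $\sigma_p(K)$ and $\sigma'_p(L)$ are
disjoint. We say $(K, L)$ is \emph{standard at $p$} if the embeddings
\[
(\sigma_p|K) \sqcup (\sigma'_p|L)
\qquad \text{and} \qquad
(\sigma_{1/4}|K) \sqcup (\sigma_{3/4}|L),
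\]
of the disjoint union $K \sqcup L$ into $M$, are isotopic. This
property persists along any path of positions on which the two images
stay disjoint.

\begin{definition}
\label{Def:Parallel}
A position $p$ is \emph{large} if there are large subsurfaces $K
\subset S - X_p$ and $L \subset S - Y_p$. It is \emph{parallel} if
some such pair $(K, L)$ is standard at $p$. We write $\calP$ for the
set of parallel positions.
\end{definition}

Here $\sigma_p(K)$ misses all of $S'_p$, and $\sigma'_p(L)$ misses all
of $S_p$. A transverse position is large exactly when $X_p$ and $Y_p$
are both inessential.

\begin{lemma}
\label{Lem:Fill}
Suppose $p$ is parallel. Suppose $K \subset S - X_p$ and $L \subset S
- Y_p$ are any large subsurfaces. Then $(K, S)$, $(S, L)$, and $(K,
L)$ are standard at $p$. Furthermore $\calP$ is open in $[0, 1]^3$ and
is closed in the set of large positions.
\end{lemma}

\begin{proof}
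Let $(K_0, L_0)$ be the pair given by Definition~\ref{Def:Parallel}.
By isotopy extension there is a diffeomorphism $h$, isotopic to the
identity, with $h \circ \sigma_p = \sigma_{1/4}$ on $K_0$ and $h \circ
\sigma'_p = \sigma_{3/4}$ on $L_0$. The images of $S - K_0$ under $h
\circ \sigma_p$ and under $\sigma_{1/4}$ are two systems of disjoint
disks in the complement of $\sigma_{1/4}(K_0) \cup \sigma_{3/4}(L_0)$.
They have the same boundary. Since the complement is irreducible they
are isotopic relative to their boundary. Any two parametrizations of a
disk that agree on its boundary are also isotopic. So $(S, L_0)$ is
standard.

By restriction $(K, L_0)$ is standard. Filling in the disks of $S -
L_0$ in the same way shows that $(K, S)$ is standard. Restricting and
filling once more deals with $(K, L)$ and $(S, L)$.

Finally, suppose $q$ is any large position. A pair of large
subsurfaces for $q$ serves for all positions in a connected
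neighborhood of $q$. It is standard at all of these or at none of
them. So either all or none of them are parallel.
\end{proof}

Our last definition lists the ways of just failing to be parallel.

\begin{definition}
\label{Def:Types}
A transverse position $p$ has
\begin{itemize}
\item
\emph{type A} if $X_p$ is annular, with core in $\calD(V)$, and $Y_p$
is inessential,
\item
\emph{type B} if $Y_p$ is annular, with core in $\calD(W)$, and $X_p$
is inessential, and
\item
\emph{type C} if $X_p$ and $Y_p$ are annular and their cores are
isotopic in $S$.
\end{itemize}
\end{definition}

\section{Proof of the main theorem}

Two ingredients are postponed. Proposition~\ref{Prop:Frontier} says
that every point of the frontier of $\calP$, in the open cube, is a
limit of positions of type A, B, or C. The other is
Proposition~\ref{Prop:Closing}.

\begin{theorem}
\label{Thm:Main}
Suppose $M = V \cup_S W$ is a Heegaard splitting of distance at least
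three. Then the natural map $\calG(V, W) \to \MCG(M)$ is injective. In
particular, $\calG(V, W)$ is finite.
\end{theorem}

\begin{proof}
Finiteness follows from injectivity and Theorem~\ref{Thm:Finite}. So
suppose $\phi_r$ is an isotopy from the identity to a map $\phi_1$
preserving $V$ and $W$. Let $\psi = \phi_1|S$. We must show that
$\psi$ is isotopic to the identity.

By uniqueness of collars we may assume $\phi_1 \circ \sigma_t =
\sigma_t \circ \psi$ for $t \in [1/4, 3/4]$. By
Lemma~\ref{Lem:Generic} we may assume the isotopy is generic. We
define three closed subsets of the cube $[0, 1]^3$.
\begin{itemize}
\item
$\calA$ is the closure of the set of type A positions, together with
the face $s = 0$.
\item
$\calB$ is the closure of the set of type B positions, together with
the face $t = 1$.
\item
$\calC$ is the closure of the set of type C positions, together with
the segment $r = 0$, $s = t$.
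\end{itemize}

\begin{claim*}
Suppose $p = (r, s, t)$ lies in the closure of $\calP$, and $r < 1$.
Then $p$ does not lie in $\calA \cap \calB \cap \calC$. If $p$ is not
in $\calP$ then $p$ lies in $\calA \cup \calB \cup \calC$.
\end{claim*}

There are three cases. The first is the heart of the matter.

\medskip
\noindent\emph{Case 1: $r > 0$ and $0 < s, t < 1$.}
The second assertion is Proposition~\ref{Prop:Frontier}. Suppose, for
a contradiction, that $p$ lies in $\calA \cap \calB \cap \calC$. Pick
positions $q_A$, $q_B$, and $q_C$ of the three types, very close to
$p$. Let $a \in \calD(V)$, $b \in \calD(W)$, and $c$ be the cores they
provide.

By Lemma~\ref{Lem:Generic}\eqref{Itm:Three} there are at most three
tangencies at $p$. The zero set of $\pm u^2 \pm v^{k+1}$ meets a small
circle about the origin transversely, in at most four points. So we
may enclose the $\sigma_p$--preimages of the tangencies in disjoint
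disks of $S$ whose boundaries each meet $X_p$ transversely, in at most
two components. Outside of these disks $S_p$ and $S'_p$ are
transverse. So, after small isotopies, the subsurfaces $X_{q_A}$,
$X_{q_B}$, and $X_{q_C}$ all agree with $X_p$ outside the interiors of
the disks. Since $X_{q_B}$ is inessential,
Proposition~\ref{Prop:Closing} gives $i(a, c) \leq 1$. Since $Y_{q_A}$
is inessential, the symmetric argument gives $i(b, c) \leq 1$.

If $i(a, c) = 0$ then $d_S(\calD(V), c) \leq 1$. Suppose $i(a, c) =
1$. The boundary of a regular neighborhood of $a \cup c$ is essential,
as $S$ has genus at least two. It is the commutator of $a$ and $c$, so
it lies in $\calD(V)$. Again $d_S(\calD(V), c) \leq 1$. Likewise
$d_S(c, \calD(W)) \leq 1$. So the splitting has distance at most two,
a contradiction.

\medskip
\noindent\emph{Case 2: $r > 0$ and one of $s$ or $t$ lies in
$\{0, 1\}$.}
We first rule out $t = 0$. Suppose $t = 0$. By
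Lemma~\ref{Lem:Generic}\eqref{Itm:Spine} the set $S_p \cap V'_p = S_p
\cap S'_p$ has a neighborhood that is a disjoint union of a thin
collar of $\bdy_- V$ and finitely many small balls. Pick $q \in \calP$
very close to $p$, and pick a large $K \subset S - X_q$. Then
$\sigma_q(K) \subset S_q \cap V'_q$ lies in a single component $U$ of
this neighborhood. If $U$ misses $\Gamma_W$ then $\pi_1(U)$ surjects
$\pi_1(M - \Gamma_W) = \pi_1(V)$, because $\pi_1(K)$ does. This is
impossible for a ball or for a component of the collar. Otherwise $U$
is a ball missing $\Gamma_V$, and we reach the same contradiction
using $W$. So $t \neq 0$. By Remark~\ref{Rem:Symmetry} we also have $s
\neq 1$.

Thus $s = 0$ or $t = 1$, and $p$ lies in $\calA \cup \calB$. Since
$\phi_r$ preserves each component of $\bdy M$, the set $S_p \cap S'_p$
now misses $\bdy M$. So it is finite. For transverse positions $q$
near $p$, the curves of $S_q \cap S'_q$ lie in small balls about these
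finitely many points.

Suppose $s = 0$ and $t < 1$. Then $S'_p$ is a smooth surface, so $\bdy
Y_q$ lies in small disks of $S$. Thus $Y_q$ is not annular and $p$ is
not in $\calC$. The case $s > 0$ and $t = 1$ is symmetric.

Suppose $s = 0$ and $t = 1$. The balls are centered on $\Gamma_V$, so
they miss $\Gamma_W$. Thus any essential component of $\bdy X_q$ lies
in $\calD(V)$. Symmetrically, any essential component of $\bdy Y_q$
lies in $\calD(W)$. As the disk sets are disjoint, $q$ does not have
type C. So $p$ is not in $\calC$.

\medskip
\noindent\emph{Case 3: $r = 0$.}
If $s > t$ then $X_q = S$ for all positions $q$ near $p$, contrary to
$p$ being in the closure of $\calP$. So $p$ lies in the triangle
\[
T = \{ (0, s, t) \mid 0 \leq s \leq t \leq 1 \}.
\]
The interior points of $T$ are parallel, as we see by taking $K = L =
S$. The boundary points are not. The three sides of $T$ lie in
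$\calA$, $\calB$, and $\calC$, respectively. This proves the second
assertion.

Suppose $s > 0$. Then $t > 0$, so $S'_q$ misses $\Gamma_V$ for all $q$
near $p$. Suppose such a $q$ has type A. Let $a$ be an essential
component of $\bdy X_q$. Since $Y_q$ is inessential, $\sigma_q(a)$
bounds a disk in $S'_q \subset M - \Gamma_V$. So $a$ lies in
$\calD(W)$ as well as in $\calD(V)$, a contradiction. Thus $p \in
\calA$ implies $s = 0$. Symmetrically, $p \in \calB$ implies $t = 1$.
Finally, near $(0, 0, 1)$ the set $X_q$ is empty. So that point is not
in $\calC$. This proves the claim.

\medskip
Fix $r_1 < 1$ so close to $1$ that, for all $r \in [r_1, 1]$, we have
\[
f \circ \phi_r < 2/3 \text{ on } V_{1/2}, \qquad
f \circ \phi_r > 1/4 \text{ on } W_{1/2}, \qquad
f \circ \phi_r > 2/3 \text{ on } W_{3/4}.
\]
We next find a parallel position at time $r_1$. Let $Q = [0, r_1]
\times [0, 1]^2$ and let $\Delta$ be the standard two-simplex. Suppose
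$p \in Q$ lies in the closure of $\calP$. By the claim, the Euclidean
distances from $p$ to $\calA$, $\calB$, and $\calC$ are not all zero.
Divide them by their sum to obtain a point $\Theta(p) \in \Delta$.
Again by the claim, if $p$ is not in $\calP$ then $\Theta(p)$ lies in
$\bdy \Delta$. So we obtain a continuous map from $Q$ to the sphere
$\Delta / \bdy \Delta$, which sends $Q - \calP$ to the basepoint.

We view this as a homotopy, with parameter $r$, of maps from the
square to the sphere. The boundary of the square is always sent to the
basepoint. When $r = 0$ the map is constant outside of $T$, and
$\Theta$ takes the three sides of $T$ into the three different sides
of $\Delta$. So the degree is $\pm 1$. Thus the map at time $r_1$ is
not constant. We deduce that there is a parallel position $p = (r_1,
s, t)$.

Fix large subsurfaces $K \subset S - X_p$ and $L \subset S - Y_p$. We
now move $p$ to $p_1 = (1, 1/4, 3/4)$, one coordinate at a time.

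Suppose $s \leq 2/3$. By Lemma~\ref{Lem:Fill} the pair $(K, S)$ is
standard at $p$. Move $t$ to $3/4$, then $s$ to $1/4$, and then $r$ to
$1$. Increasing $t$ only shrinks $X_p$. Also, $X_p$ is empty whenever
$t \geq 3/4$, $s \leq 2/3$, and $r \geq r_1$. So the image of $K$
misses the moving level throughout, and $(K, S)$ is standard at $p_1$.

Suppose $s > 2/3$. Since $\sigma_p(K)$ lies in $V'_p$ we have $t >
1/2$. By Lemma~\ref{Lem:Fill} the pair $(S, L)$ is standard at $p$.
Move $s$ to $1/4$, then $t$ to $3/4$, and then $r$ to $1$. Decreasing
$s$ only shrinks $Y_p$. Also, $Y_p$ is empty whenever $s = 1/4$, $t
\geq 1/2$, and $r \geq r_1$. So $(S, L)$ is standard at $p_1$.

In either case $p_1$ is parallel. As $X_{p_1}$ and $Y_{p_1}$ are
empty, Lemma~\ref{Lem:Fill} shows that $(S, S)$ is standard at $p_1$.
So there is a diffeomorphism $h$ of $M$ with
\[
h \circ \sigma_{1/4} = \sigma_{1/4}
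\qquad \text{and} \qquad
h \circ \sigma_{3/4} \circ \psi = \sigma_{3/4}.
\]
Thus $h$ preserves the product $f^{-1}[1/4, 3/4]$. It is the identity
on one end and is $\psi^{-1}$ on the other. So $\psi$ is homotopic,
and hence isotopic, to the identity.
\end{proof}

Johnson and McCullough~\cite{JohnsonMcCullough13} prove the
contractibility in the next statement for distance at least four.

\begin{corollary}
\label{Cor:Space}
Suppose $M = V \cup_S W$ is closed and the splitting has distance at
least three. Then no isotopy of $M$ takes $V$ to $W$. Each component
of the space $\Diff(M) / \Diff(M, S)$ is contractible.
\end{corollary}

\begin{proof}
Suppose $\phi$ is isotopic to the identity and exchanges $V$ and $W$.
By Theorem~\ref{Thm:Main} the map $\phi^2|S$ is isotopic to the
identity. By Nielsen realization~\cite{Kerckhoff83} we may assume
$\phi|S$ is an involution. Define a homeomorphism $\tau$ to be $\phi$
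on $V$ and $\phi^{-1}$ on $W$. Then $\tau$ is a non-trivial
involution. Since $\phi^2|W$ is isotopic to the identity relative to
$S$, the map $\tau$ is homotopic to $\phi$, and so to the identity.
However, $M$ is aspherical and $\pi_1(M)$ has trivial center, by
Theorem~\ref{Thm:Finite}. By a theorem of Borel
(see~\cite{ConnerRaymond72}) a finite group acting effectively on such
a closed manifold injects into $\operatorname{Out}(\pi_1(M))$. This is
a contradiction.

We deduce that $\pi_0 \Diff(M, S) \to \pi_0 \Diff(M)$ has trivial
kernel. For hyperbolic $M$, each component of $\Diff(M) / \Diff(M, S)$
is a classifying space for that kernel~\cite{JohnsonMcCullough13}.
\end{proof}

\begin{corollary}
\label{Cor:Limit}
Suppose the attracting lamination of a pseudo-Anosov map of $S$ is a
projective limit of curves of $\calD(V)$, and also of curves of
$\calD(W)$. Then $d_S(\calD(V), \calD(W)) \leq 2$.
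\end{corollary}

\begin{proof}
Biringer, Johnson, and Minsky~\cite{BiringerEtAl13} show that, under
the first hypothesis, a power of the map extends over some compression
body $V^\circ \subset V$ with outer boundary $S$. Likewise a power
extends over some $W^\circ \subset W$. So $\calG(V^\circ, W^\circ)$ is
infinite. By Theorem~\ref{Thm:Main} the subsets $\calD(V^\circ)
\subset \calD(V)$ and $\calD(W^\circ) \subset \calD(W)$ are at
distance at most two.
\end{proof}

\section{Leaving parallel position}

In this section we fix a generic isotopy. We make no assumption on the
distance. Our first criterion recognizes curves that bound disks.

\begin{criterion}
\label{Cri:Disk}
Suppose $q$ is a transverse position. Suppose $L \subset S - Y_q$ is
large and $(S, L)$ is standard at $q$. Then every essential component
of $\bdy X_q$ lies in $\calD(V)$.
\end{criterion}

\begin{proof}
Let $a$ be such a component. Then $\sigma_q(a)$ lies in
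$\sigma'_q(Y_q)$, and so in one of the open disks of $\sigma'_q(S -
L)$. Thus $\sigma_q(a)$ is null-homotopic in $M - \sigma'_q(L)$. Since
$(S, L)$ is standard, $\sigma_{1/4}(a)$ is null-homotopic in $M -
\sigma_{3/4}(L)$. As $\pi_1(V_{3/4})$ is a free factor, the curve is
null-homotopic in $V_{3/4}$.
\end{proof}

Suppose $q$ is a transverse position. A \emph{bigon} at $q$ is an
embedded disk whose interior misses $S_q \cup S'_q$ and whose boundary
consists of two arcs $\sigma_q(\alpha)$ and $\sigma'_q(\beta)$. We
require that these arcs meet $S_q \cap S'_q$ exactly in their common
endpoints. Our second criterion compares the curves obtained by
closing up $\alpha$ and $\beta$.

\begin{criterion}
\label{Cri:Common}
Suppose $q$ is transverse and parallel. Suppose $E \subset V'_q \cap
W_q$ is a bigon with arcs $\alpha$ and $\beta$. Let $X'$ and $Y'$ be
obtained from $X_q$ and $Y_q$ by attaching bands along $\alpha$ and
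$\beta$, respectively. If neither $X'$ nor $Y'$ is inessential, then
both are annular and their cores are isotopic.
\end{criterion}

\begin{proof}
We apply Lemma~\ref{Lem:Band} twice. Both $X'$ and $Y'$ are annular.
The arcs $\alpha$ and $\beta$ lie in $X_q^*$ and $Y_q^*$. The corners
of $E$ lie on a single component $\gamma$ of $S_q \cap S'_q$; this is
a boundary component both of $\sigma_q(X_q^*)$ and of
$\sigma'_q(Y_q^*)$. Fix an arc $\delta \subset \gamma$ connecting the
corners. The two cores are represented by the loops
\[
\sigma_q(\alpha) \cup \delta
\qquad \text{and} \qquad
\sigma'_q(\beta) \cup \delta.
\]
These are homotopic, across $E$, in the manifold with corners $R =
V'_q \cap W_q$.

Remove thin collars from $X_q^*$ and $Y_q^*$ to obtain large
subsurfaces $K \subset S - X_q$ and $L \subset S - Y_q$. Isotope the
cores, inside of $X_q^*$ and $Y_q^*$, to curves $c \subset
\interior(K)$ and $c' \subset \interior(L)$. Let $c_+$ be the result
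of pushing $\sigma_q(c)$ slightly into $W_q$. Let $c'_-$ be the result
of pushing $\sigma'_q(c')$ slightly into $V'_q$. These loops lie in
the interior of $R$. They are freely homotopic in $R$, hence in its
interior, and hence in the complement of $\sigma_q(K) \cup
\sigma'_q(L)$.

By Lemma~\ref{Lem:Fill} the pair $(K, L)$ is standard at $q$. The
resulting ambient isotopy preserves orientation. So it takes $c_+$ to
a copy of $\sigma_{1/4}(c)$ pushed up, and takes $c'_-$ to a copy of
$\sigma_{3/4}(c')$ pushed down. Both of these lie in the product piece
$f^{-1}[1/4, 3/4]$. They are freely homotopic in the complement of
$\sigma_{1/4}(K) \cup \sigma_{3/4}(L)$, and thus in the product. So
$c$ and $c'$ are isotopic in $S$.
\end{proof}

\begin{proposition}
\label{Prop:Frontier}
Suppose $p \in (0, 1)^3$ lies in the closure of $\calP$, but not in
$\calP$. Then every neighborhood of $p$ contains a position of type A,
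B, or C.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Fill} the position $p$ is not large. If $S - X_p$
contains no large subsurface then this remains true as we decrease
$t$. If $S - Y_p$ contains no large subsurface then this remains true
as we increase $s$. So, by Sard's theorem, $p$ is a limit of
transverse positions that are not large.

Let $N$ be a small open ball about $p$. Let $Z$ be the set described
in Lemma~\ref{Lem:Generic}\eqref{Itm:Thin}. Then $N - Z$ is connected
and is dense in $N$. It meets $\calP$ and, by the previous paragraph,
it meets the complement of $\calP$. So it contains a point of the
frontier of $\calP$. Thus it suffices to prove the proposition when
$p$ is not in $Z$.

Largeness is locally constant on transverse positions. So $p$ is not
transverse. Thus there is exactly one tangency at $p$, and it has
order one. After shrinking $N$, the non-transverse positions in $N$
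form the graph of a smooth function of $(r, s)$. This cuts $N$ into
two connected \emph{sides}. One side meets $\calP$. So it consists of
large positions and, by Lemma~\ref{Lem:Fill}, it lies in $\calP$. By
the first paragraph the other side consists of positions that are not
large. Pick $q$ in the first side and $q'$ in the second, both very
close to $p$. At least one of $X_{q'}$ and $Y_{q'}$ fails to be
inessential.

Passing through a center adds or removes a disk, and this does not
affect being inessential. So the tangency is a saddle. Near it there
is a small bigon $E$ at $q$, with arcs $\alpha$ and $\beta$. Up to
isotopy $X_{q'}$ is obtained from $X_q$ by cutting along $\alpha$, if
$\alpha$ lies in $X_q$, and by attaching a band along $\alpha$
otherwise. The same holds for $Y_{q'}$ and $\beta$. By
Lemma~\ref{Lem:Band} each of $X_{q'}$ and $Y_{q'}$ is inessential or
annular.

Suppose $X_{q'}$ is annular and $Y_{q'}$ is inessential. Then $Y$ is
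inessential on both sides. Increasing the coordinate $s$ of $p$
slightly, to reach a transverse position, enlarges $Y_p$. So there is
a large subsurface $L \subset S - Y_p$. Shrink $N$, and move $q$ and
$q'$ within their sides, so that $L$ misses $Y$ at all positions of
$N$. By Lemma~\ref{Lem:Fill} the pair $(S, L)$ is standard at $q$, and
thus also at $q'$. By Criterion~\ref{Cri:Disk} the position $q'$ has
type A.

Suppose $Y_{q'}$ is annular and $X_{q'}$ is inessential. By
Remark~\ref{Rem:Symmetry} the position $q'$ has type B.

Finally, suppose both are annular. Then both are obtained by attaching
bands. So $\sigma_q(\alpha)$ lies in $V'_q$ and $\sigma'_q(\beta)$
lies in $W_q$. As the interior of $E$ misses both levels, $E$ lies in
$V'_q \cap W_q$. By Criterion~\ref{Cri:Common} the position $q'$ has
type C.
\end{proof}

\section{Closing up the bands}

It remains to compare the curves that appear near a single position.
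This takes place entirely in the surface $S$.

\begin{proposition}
\label{Prop:Closing}
Suppose $X_0, X_1, X_2 \subset S$ are subsurfaces that agree outside
the interiors of at most three disjoint disks. Suppose they meet the
boundary of each disk transversely, in at most two components. If
$X_0$ is inessential, and if $X_1$ and $X_2$ are annular with cores
$c_1$ and $c_2$, then $i(c_1, c_2) \leq 1$.
\end{proposition}

\begin{proof}
Let $F$ be the common part of the three subsurfaces lying outside the
interiors of the disks. Since $F$ lies in $X_0$, every loop in $F$ is
null-homotopic in $S$. Thus any two paths in $F$ with the same
endpoints are homotopic in $S$, relative to those endpoints.

Call one of the disks $B$ a \emph{band} if $F \cap \bdy B$ has two
components. In each band choose a properly embedded arc connecting
these two components. In each component of $F$ choose an interior
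point. Connect this point to all endpoints of chosen arcs in that
component, using paths in $F$ that are embedded and otherwise
disjoint. The result is a graph $G$ embedded in $S$. It has one vertex
for each component of $F$ and one edge for each band. So $G$ has at
most three edges.

Fix $j \in \{1, 2\}$. Let $G_j \subset G$ be the subgraph containing
all vertices, and containing the edge in the band $B$ exactly when
$X_j \cap B$ connects the two components of $F \cap \bdy B$.

We claim that $X_j$ and $G_j$ carry the same non-trivial free homotopy
classes of $S$. Consider a loop of $X_j$ that is not null-homotopic.
It does not lie in any one of the disks. After a small homotopy it is
a concatenation of paths in $F$ and paths in the disks. Suppose a path
in a disk $B$ has both ends in one component of $F \cap \bdy B$. Then
it is homotopic into that component. Otherwise $B$ is a band whose
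edge lies in $G_j$, and the path is homotopic to the chosen arc
extended by paths in $F$. By the first paragraph the paths in $F$ may
now be homotoped into $G_j$. Conversely, each edge of $G_j$ is
homotopic, relative to its endpoints, to a path in $X_j$. This proves
the claim.

Since $X_j$ is not inessential, some loop in $G_j$ is not
null-homotopic in $S$. The fundamental group of a connected graph is
generated by conjugates of embedded cycles. So $G_j$ contains an
embedded cycle $z_j$ that is essential in $S$. By the claim $z_j$ is
homotopic into $X_j$, and thus into an annulus with core $c_j$. As
$z_j$ is simple, it is isotopic to $c_j$.

Suppose $z_1 \cap z_2$ has two or more components. Then each of $z_1$
and $z_2$ has at least two edges not in the other. So $G$ has at least
four edges, a contradiction. Thus $z_1$ and $z_2$ are equal, are
disjoint, meet in a single vertex, or meet in a single arc. In each
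case a small isotopy makes them cross at most once.
\end{proof}

\end{document}
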